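\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\HH}{{\mathcal H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{nonvanishing}{Nonvanishing theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fundamental group and tensors of bounded degree]{Fundamental group and tensors of bounded degree on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact K\"ahler manifold of dimension $n$ with no holomorphic covariant tensor of degree between $1$ and $n^3$ is simply connected. Any such criterion for rational connectedness needs a doubly exponential bound. We also show that, in the theorem of Brunebarbe and Campana, only the symmetric powers of $\Omega^1$, $\Omega^2$, $\Omega^3$ and $\Omega^5$ have to be tested, and that none of these four bundles can be omitted. Both results have relative versions.
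\end{abstract}

\maketitle

\section{Introduction}

Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a connected compact K\"ahler manifold of dimension $n$. If
\[ H^0\big(X,(\Omega^1_X)^{\otimes m}\big)=0\qquad\text{for } 1\le m\le n^3, \]
then $X$ is simply connected\footnote{The proof also gives the bound $\frac{4}{27}n^3+n^2+2n$, which is smaller for $n\geq 3$.}.
\end{theorem}

From now on, a \emph{tensor of degree $m$} means a non-zero section of $(\Omega^1_X)^{\otimes m}$, with $m\geq1$. Campana \cite{Ca} proved that $X$ is simply connected if it has no tensor of any degree. Brunebarbe and Campana \cite{BC} obtained the same conclusion from the vanishing of $H^0(X,S^k\Omega^p_X)$ for all $k,p\ge1$. Their sections are Poincar\'e series, or norms from a finite cover, and the degree of these is not controlled by $n$. Effective statements were known under additional assumptions. The closest is due to Koll\'ar \cite[Chapter 16]{Ko95}: a manifold of general type with generically large fundamental group has a non-zero bicanonical form.

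The nonvanishing theorem recently proved in \cite{OA1} (see also \cite{HJL}) implies that the manifolds considered in \cite{Ca} and \cite{BC} are exactly the rationally connected ones. They thus all satisfy the hypothesis of theorem \ref{main}. But so do some manifolds of general type: we show in \S\ref{rc} that such a manifold can have no tensor of degree less than $2^{2^{(n-4)/2}}$. Theorem \ref{main} therefore cannot be deduced from a criterion for rational connectedness.

For even $n$, the bound $n^3$ cannot be lowered below $2n$, and $2n$ is the exact bound for the weaker conclusion $H_1(X,\Z)=0$ (proposition \ref{homology}). We do not know whether $2n$ suffices in theorem \ref{main}; only perfect fundamental groups could require more.

If one keeps the symmetric powers of \cite{BC}, one can ask instead which values of $p$ are needed. This question has a complete answer.

\begin{theorem}\label{degrees}
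Let $X$ be a connected compact K\"ahler manifold.
\begin{enumerate}
\item[(i)] If $H^0(X,S^k\Omega^p_X)=0$ for all $k\ge1$ and $p\in\{1,2,3,5\}$, then $X$ is simply connected.
\item[(ii)] If $\chi(X,\OO_X)>0$, it is enough to assume this vanishing for $p=2$.
\end{enumerate}
Moreover, for each $r\in\{1,2,3,5\}$ there is a projective manifold $X$ with $\pi_1(X)\ne\{1\}$ and $H^0(X,S^k\Omega^p_X)=0$ for all $k,p\ge1$ with $p\neq r$.
\end{theorem}

Neither theorem depends on \cite{OA1}. We obtain no polynomial bound on $k$ in theorem \ref{degrees}. Nor do we settle Esnault's question, whether $p=1$ alone forces $\pi_1(X)$ to be finite (see \cite{BKT} for the linear quotients of $\pi_1(X)$).

Both theorems extend to fibrations, as explained in \S\ref{rel}:

\begin{corollary}\label{relative}
Let $f:X\to S$ be a proper holomorphic map with connected fibres between connected complex manifolds, with $X$ K\"ahler. If one smooth fibre of $f$ satisfies the hypothesis of theorem \ref{main}, or that of theorem \ref{degrees}(i), then $f_*:\pi_1(X)\to\pi_1(S)$ is an isomorphism.
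\end{corollary}

\section{Proof of theorem \ref{main}}

There are two steps. The first produces an $L^2$ holomorphic form on the universal cover $\tilde X$, as in \cite{Gr,Ca,BC}. The second, which is the main one, derives from this form a tensor of bounded degree on $X$.

Put $\Gamma=\pi_1(X)$ and lift a K\"ahler metric of $X$ to $\tilde X$. Let $\HH^p$ be the Hilbert space of $L^2$ holomorphic $p$-forms on $\tilde X$. The group $\Gamma$, finite or not, acts unitarily on it.

\begin{lemma}\label{atiyah}
If $\chi(X,\OO_X)>0$ and $\Gamma\neq\{1\}$, then $\HH^p\ne0$ for some even $p\ge2$.
\end{lemma}

\begin{proof}
Since $\tilde X$ is complete and K\"ahler, conjugation identifies $\HH^p$ with the space of $L^2$ harmonic $(0,p)$-forms. The $L^2$ index theorem \cite{At} (see \cite{Gr}) then reads
\[ \chi(X,\OO_X)=\sum_{p=0}^n(-1)^p\dim_\Gamma\HH^p, \]
where the von Neumann dimensions $\dim_\Gamma\HH^p$ are non-negative. The elements of $\HH^0$ are constant. So $\dim_\Gamma\HH^0$ equals $1/|\Gamma|$ if $\Gamma$ is finite, and $0$ otherwise. In both cases it is less than $1$, while the left-hand side is at least $1$. Another even term must therefore be positive.
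\end{proof}

\begin{theorem}\label{descent}
Let $X$ be a connected compact K\"ahler manifold of dimension $n$ with $\chi(X,\OO_X)\ne0$. If $\HH^p\neq0$ for some $p\ge1$, then $X$ has a tensor of degree at most
\[ n+p\,\big(n+p(n-p)+1\big). \]
\end{theorem}

In place of Poincar\'e series we use the hard Lefschetz theorem with coefficients in a line bundle, due to Takegoshi, Mourougane and Demailly--Peternell--Schneider. The following is the case of \cite[Theorem 2.1.1]{DPS} that we need; the multiplier ideal occurring there is trivial for a continuous metric.

\begin{theorem}[\cite{DPS}]\label{HL}
Let $(Y,\kappa)$ be a compact K\"ahler manifold of dimension $d$. Let $N$ be a line bundle on $Y$ with a continuous hermitian metric whose local weights are plurisubharmonic. Then, for each $q$, the product with $\kappa^{d-q}$ induces a surjection
\[ H^0(Y,\Omega^q_Y\otimes N)\longrightarrow H^{d-q}(Y,K_Y\otimes N). \]
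\end{theorem}

The idea of combining this theorem with a non-zero Euler characteristic also comes from \cite{DPS}, where it is applied to the powers of the canonical bundle. We shall apply it on a Grassmann bundle over $X$. The next lemma will bring us back to $X$.

\begin{lemma}\label{grass}
Let $T$ be a vector space of dimension $n$, let $G$ be the Grassmannian of $p$-planes in $T$, where $1\le p\le n$, and let $\OO_G(1)$ be the determinant of the dual tautological subbundle. For $j\geq0$ and $k\ge1$, the $GL(T)$-module $H^0(G,\Omega^j_G(k))$ embeds in a direct sum of copies of $(T^*)^{\otimes pk}$.
\end{lemma}

\begin{proof}
If $p=n$, the module is $(\det T^*)^{\otimes k}$ or $0$. Assume $p<n$. Put $E=T^{\oplus p}$, and let $W\subset E$ be the set of linearly independent $p$-tuples $(v_1,\dots,v_p)$. Its complement has codimension $n-p+1\ge2$. The natural map $\rho:W\to G$ is a surjective submersion, and evaluation on $v_1\wedge\dots\wedge v_p$ trivialises $\rho^*\OO_G(1)$.

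Pulling back thus sends $H^0(G,\Omega_G^j(k))$, injectively and equivariantly, to holomorphic $j$-forms on $W$ which are homogeneous of weight $pk$ under homotheties. By Hartogs' theorem these forms extend to $E$. Their coefficients are then homogeneous polynomials of degree $pk-j$. So they lie in
\[ S^{pk-j}E^*\otimes\Lambda^jE^*\subset (E^*)^{\otimes pk}, \]
and the last module is a sum of copies of $(T^*)^{\otimes pk}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{descent}]
Let $g:Y\to X$ be the Grassmann bundle of $p$-planes in $T_X$. It is a compact K\"ahler manifold of dimension
\[ d=n+p(n-p). \]
Let $L$ be the determinant of the dual tautological subbundle, and let $\tilde Y=Y\times_X\tilde X$. We keep the same notation for a bundle and for its lift to a cover. By restriction to $p$-planes, each $\omega\in\HH^p$ defines a section $s_\omega$ of $L$ on $\tilde Y$, and $s_\omega\neq0$ if $\omega\ne0$.

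\smallskip
\emph{A semipositive line bundle.} The sections $s_\omega$ generate a non-zero ideal sheaf on $\tilde Y$, which is coherent by the strong Noetherian property. It is $\Gamma$-invariant, so it is the lift of a coherent ideal $\mathfrak b\subset\OO_Y$. Choose a sequence of blow-ups with smooth centres $\mu:Y'\to Y$ such that $\mathfrak b\cdot\OO_{Y'}=\OO_{Y'}(-D)$, where $D$ has normal crossing support. Then $Y'$ is K\"ahler. Put
\[ N=\mu^*L\otimes\OO_{Y'}(-D), \]
and let $s_D$ be the canonical section of $\OO_{Y'}(D)$. On $\tilde Y'=Y'\times_X\tilde X$, the sections $t_\omega=\mu^*s_\omega/s_D$ of $N$ are holomorphic and have no common zero.

By the mean value inequality, the $s_\omega$ with $\|\omega\|\le1$ are locally uniformly bounded. So are the $t_\omega$, by the maximum principle on polydiscs in which $s_D$ is a monomial. In a local trivialisation of $N$, they thus form an equicontinuous family without common zero. Hence
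\[ \varphi=\log\sup_{\|\omega\|\le1}|t_\omega| \]
is finite, continuous and plurisubharmonic. These functions are the local weights of a hermitian metric on $N$ over $\tilde Y'$. The metric is $\Gamma$-invariant, because the unit ball of $\HH^p$ is, and so it descends to $Y'$. Theorem \ref{HL} therefore applies to $N^k$ on $Y'$ for every $k\ge1$.

\smallskip
\emph{A twisted form on $Y$.} By Riemann--Roch, $P(k)=\chi(Y',N^{-k})$ is a polynomial in $k$ of degree at most $d$. The cohomology of the structure sheaf is unchanged by passing to a Grassmann bundle or to a smooth blow-up. Thus
\[ P(0)=\chi(X,\OO_X)\ne0. \]
It follows that $P(k)\neq0$ for some $k$ with $1\le k\le d+1$. Fix this $k$, and an integer $q$ with $H^q(Y',N^{-k})\ne0$. By Serre duality $H^{d-q}(Y',K_{Y'}\otimes N^k)\neq0$, and theorem \ref{HL} gives
\[ H^0(Y',\Omega^q_{Y'}\otimes N^k)\ne0. \]
Now $N^k$ is a subsheaf of $\mu^*L^k$, and $\mu$ is an isomorphism over the complement of an analytic subset of codimension at least $2$ in $Y$. By Hartogs' theorem,
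\[ H^0(Y,\Omega^q_Y\otimes L^k)\neq0. \]

\smallskip
\emph{A tensor on $X$.} The bundle $\Omega^q_Y$ has a filtration with graded pieces $g^*\Omega^i_X\otimes\Omega^j_{Y/X}$, where $i+j=q$ and $0\le i\le n$. For one of these pairs $(i,j)$, we therefore have
\[ H^0\big(X,\Omega^i_X\otimes g_*(\Omega^j_{Y/X}\otimes L^k)\big)\ne0. \]
The direct image is the vector bundle associated with $T_X$ and with the module of lemma \ref{grass}. It thus embeds in a sum of copies of $(\Omega^1_X)^{\otimes pk}$. Projecting to a suitable copy, we get a tensor of degree $i+pk$ on $X$, and $1\le i+pk\le n+p(d+1)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The hypothesis gives $H^0(X,\Omega^p_X)=0$ for $1\le p\le n$, so $\chi(X,\OO_X)=1$ by Hodge symmetry. Suppose $\Gamma\ne\{1\}$. By lemma \ref{atiyah} and theorem \ref{descent}, there is an even $p$ with $2\le p\le n$ such that $X$ has a tensor of degree at most
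\[ n+p(n+1)+p^2(n-p)\ \le\ \tfrac4{27}n^3+n^2+2n. \]
For $n\ge3$ the right-hand side is at most $n^3$. For $n=2$ the left-hand side equals $8=n^3$. In both cases the hypothesis is contradicted.
\end{proof}

\begin{remark}
One could work on $X$ itself, with the determinant of the subsheaf of $\Omega^p_X$ generated by $\HH^p$. But the rank of this subsheaf may be as large as $\binom np$, and the resulting bound is exponential in $n$. The Grassmann bundle turns $p$-forms into sections of a line bundle while adding only $p(n-p)$ to the dimension.
\end{remark}

\section{Proof of theorem \ref{degrees}}

The point is that a form of degree other than $1$, $3$ and $5$ can be converted into a section of $S^k\Omega^2_X$ or of $S^k\Omega^3_X$.

\begin{lemma}\label{convert}
Let $q\geq2$ be an integer, $q\ne3,5$. Put $p=2$ if $q$ is even, and $p=3$ if $q$ is odd. There are integers $e,k\ge1$ and, for each finite-dimensional vector space $T$, a $GL(T)$-equivariant linear map
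\[ \Phi:S^e\Lambda^qT^*\longrightarrow S^k\Lambda^pT^* \]
such that $\Phi(\omega^e)\ne0$ for all $\omega\neq0$. If $q$ is even, one can take $e=1$ and $k=q/2$.
\end{lemma}

\begin{proof}
If $q=2k$, let $\Phi(\omega)$ be the polynomial $\beta\mapsto\omega(\beta^{\wedge k})$ on $\Lambda^2T$. Its value at $v_1\wedge v_2+\dots+v_{q-1}\wedge v_q$ is $k!\,\omega(v_1\wedge\dots\wedge v_q)$, so $\Phi$ is injective.

Let now $q\ge7$ be odd. Index an orthonormal basis $(u_i)$ of $\C^q$ by $\Z/q$, and put
\[ x=\sum_{i\in\Z/q}u_i\wedge u_{i+1}\wedge u_{i+3}. \]
The residues $\pm1,\pm2,\pm3$ are distinct, so two of the triples $\{i,i+1,i+3\}$ share at most one index. Each index lies in exactly three triples. For the elementary matrices $E_{ab}\in\mathfrak{gl}_q$, these two facts give $\langle E_{ab}x,x\rangle=3\delta_{ab}$. Hence $\langle Ax,x\rangle=0$ for all $A\in\mathfrak{sl}_q$, that is, $x$ is a critical point of the norm on its $SL_q$-orbit. By the theorem of Kempf and Ness \cite{KN} this orbit is closed, and an invariant polynomial separates it from $0$.

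Consequently $S^k\Lambda^3(\C^q)^*$ contains a non-zero $SL_q$-invariant for some $k\geq1$. It spans a copy of $(\det(\C^q)^*)^{\otimes e}$, with $qe=3k$. This means that the Schur functor $S_\lambda$, for the partition $\lambda=(e,\dots,e)$ with $q$ parts, is a direct summand of the functor $S^k\Lambda^3$.

We may assume $\dim T\ge q$. If $G$ is the Grassmannian of $q$-planes in $T$, then $S_\lambda T^*=H^0(G,\OO_G(e))$ by the Borel--Weil theorem. Let $\Phi$ be the composition
\[ S^eH^0(G,\OO_G(1))\longrightarrow H^0(G,\OO_G(e))=S_\lambda T^*\subset S^k\Lambda^3T^*. \]
A power of a non-zero section of $\OO_G(1)$ is non-zero, which gives the required property.
\end{proof}

Being equivariant, $\Phi$ induces a morphism of vector bundles $S^e\Omega^q\to S^k\Omega^p$ on every complex manifold.

\begin{proof}[Proof of (ii)]
Suppose $\Gamma\ne\{1\}$. Lemma \ref{atiyah} gives a non-zero $\omega\in\HH^{2j}$ with $j\ge1$. Then $s=\Phi(\omega)$ is a non-zero $L^2$ holomorphic section of $S^j\Omega^2_{\tilde X}$. We view it as a function on the total space of $\Lambda^2T_{\tilde X}$, and conclude with Poincar\'e series as in \cite{BC}.

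By the mean value inequality, $\sum_{\gamma\in\Gamma}|\gamma^*s|^2$ converges locally uniformly. For each $l\ge1$, the series $\sum_\gamma(\gamma^*s)^{2l}$ therefore defines a section of $S^{2lj}\Omega^2_X$. The power sums of a non-zero $\ell^1$ sequence cannot all vanish \cite[Lemma 3.2.A]{Gr}. Applying this to $((\gamma^*s)^2)_\gamma$ at a point where $s\neq0$, we see that one of these sections is non-zero.
\end{proof}

\begin{proof}[Proof of (i)]
By hypothesis $X$ has no non-zero holomorphic form of degree $1$, $3$ or $5$. By lemma \ref{convert} it has none of any other positive degree. So $\chi(X,\OO_X)=1$, and (ii) applies.
\end{proof}

The examples rest on the following fact \cite{Be}. Let $Z$ be a smooth complete intersection of dimension $r\geq2$ in a projective space, with trivial canonical bundle. Then $Z$ has a Ricci-flat K\"ahler metric with holonomy $SU(r)$, for which all holomorphic tensors are parallel. Evaluation at a point $z$ thus identifies them with the $SL(T_zZ)$-invariant tensors on $T_zZ$.

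\begin{proof}[Proof of the last assertion]
For $r=1$, take an elliptic curve. For $r=2$, take the Enriques surface given by the case $n=2$ of proposition \ref{homology} below. For $r=3$ or $5$, put $\ell=r+2$ and let $Z\subset\PP^{\ell-1}$ be the Fermat hypersurface of degree $\ell$. The $\ell$-th roots of unity act by $x_j\mapsto\zeta^jx_j$. As $\ell$ is prime, a non-trivial element fixes only the coordinate points, and these do not lie on $Z$. Take for $X$ the quotient.

In the last three cases it remains to check that $SL_r$ has no non-constant invariant polynomial on $\Lambda^p\C^r$ for $0<p<r$. By duality we may assume $p=1$ or $(r,p)=(5,2)$. Every element of $\Lambda^p\C^r$ then lies in $\Lambda^pH$ for some hyperplane $H$. The one-parameter subgroup of $SL_r$ acting by $t$ on $H$, and by $t^{1-r}$ on a complement, contracts this element to $0$. So all invariant polynomials are constant.
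\end{proof}

For the abelianised fundamental group, the exact bound can be determined, both on $k$ and on the degree of tensors.

\begin{proposition}\label{homology}
Let $X$ be a connected compact K\"ahler manifold of dimension $n$. If $\chi(X,\OO_X)>0$ and $H^0(X,S^k\Omega^2_X)=0$ for $1\le k\le n$, then $H_1(X,\Z)=0$. In particular, this holds if $X$ has no tensor of degree at most $2n$.

For every even $n\geq2$, there is a projective manifold of dimension $n$ with fundamental group $\Z/2$ and with no tensor of degree less than $2n$.
\end{proposition}

\begin{proof}
If $H_1(X,\Z)\ne0$, there is a unitary flat line bundle $F$ with non-trivial monodromy. We have $H^0(X,F^{\pm1})=0$ and $\chi(X,F^{\pm1})=\chi(X,\OO_X)>0$. So $F$ and $F^{-1}$ both have cohomology in some positive even degree. Hodge symmetry gives non-zero sections $\alpha$ of $\Omega_X^{2a}\otimes F$ and $\beta$ of $\Omega_X^{2b}\otimes F^{-1}$, with $1\le a,b\le n/2$. The product $\Phi(\alpha)\Phi(\beta)$ is a non-zero section of $S^{a+b}\Omega^2_X$. This proves the first part.

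Let now $n$ be even. Use coordinates $[x:y]$ on $\PP^{2n+1}$, with $x,y\in\C^{n+1}$, and let $Z$ be the intersection of $n+1$ general quadrics of the form $Q(x)+Q'(y)=0$. It is smooth of dimension $n$, simply connected, and $K_Z$ is trivial. It misses the subspaces $x=0$ and $y=0$, so the involution $[x:y]\mapsto[x:-y]$ acts freely on it. Let $X$ be the quotient.

The degree of an $SL_n$-invariant covariant tensor is a multiple of $n$, and in degree $n$ such a tensor is a multiple of the determinant. Up to a scalar, the only tensor of degree less than $2n$ on $Z$ is therefore its $n$-form. Since $\chi(Z,\OO_Z)=2$, we have $\chi(X,\OO_X)=1$, and this form does not descend to $X$.
\end{proof}

\section{Criteria for rational connectedness}\label{rc}

We now compare our two theorems with what holds for rational connectedness. The following recent result, available in preprint form \cite{OA1}, \cite[Theorem 1.2]{HJL}, is used only in corollary \ref{rcdegrees} and in the comparison made in the introduction.

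\begin{nonvanishing}
If $R$ is a projective manifold with $K_R$ pseudo-effective, then $H^0(R,K_R^{m})\ne0$ for some $m\ge1$.
\end{nonvanishing}

By the argument of \cite[\S3]{BC}, it implies that $X$ is rationally connected when $H^0(X,S^k\Omega^p_X)=0$ for all $k,p\geq1$. Here again four values of $p$ suffice, and the examples of theorem \ref{degrees} show that each of them is needed.

\begin{corollary}\label{rcdegrees}
A connected compact K\"ahler manifold $X$ is rationally connected if and only if $H^0(X,S^k\Omega^p_X)=0$ for all $k\ge1$ and $p\in\{1,2,3,5\}$.
\end{corollary}

\begin{proof}
A rationally connected manifold has no tensor \cite[IV.3.8]{Ko96}. Conversely, assume the vanishing. Then $h^{2,0}(X)=0$, so $X$ is projective by Kodaira's theorem. Let $X\dashrightarrow R$ be its rational quotient, with $R$ smooth and projective, and suppose that $q=\dim R$ is positive. By \cite{GHS}, $R$ is not uniruled, so $K_R$ is pseudo-effective by \cite{BDPP}. Let $\sigma$ be a non-zero section of $K_R^m=S^m\Omega^q_R$.

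If $q\notin\{1,3,5\}$, lemma \ref{convert} embeds $K_R^e$ in $S^k\Omega^p_R$, with $p\in\{2,3\}$. Taking $m$-th powers embeds $K_R^{me}$ in $S^{mk}\Omega^p_R$, and $\sigma^e$ becomes a section of the latter. In all cases, then, a symmetric power of $\Omega^p_R$ has a non-zero section for some $p\in\{1,2,3,5\}$. Its pull-back to $X$ gives a contradiction.
\end{proof}

Theorem \ref{main} behaves differently. Some bound, depending only on $n$, does detect rational connectedness: this follows in the same way from the uniform bound for pluricanonical systems in \cite{OA2}. But it cannot be polynomial.

\begin{proposition}\label{examples}
For infinitely many $n$, there is a projective manifold of general type and of dimension $n$ with no tensor of degree less than $2^{2^{(n-4)/2}}$.
\end{proposition}

\begin{proof}
Esser, Totaro and Wang \cite[Theorem 1.1(3) and \S3]{ETW} construct manifolds $X$ of general type and of arbitrarily large dimension $n$ such that
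\[ H^0(X,K_X^\ell)=0\qquad\text{for }1\le\ell<2^{2^{(n-4)/2}}. \]
They are resolutions of well-formed quasi-smooth weighted hypersurfaces $V\subset\PP(a_0,\dots,a_{n+1})$ with canonical singularities. In particular $X$ and $V$ have the same plurigenera. It is thus enough to show that a tensor of degree $m$ on $X$ yields a non-zero section of $\OO_V(\ell K_V)$, for some $\ell$ with $1\le\ell\le m/n$. We adapt the vanishing theorem of Br\"uckmann and Rackwitz \cite{BR} for smooth complete intersections.

Write $\OO_V(K_V)=\OO_V(c)$. Let $U\subset\C^{n+2}$ be the affine cone over $V$, with its vertex removed. It is smooth, and it is a principal $\C^*$-bundle over a smooth open set $V^0\subset V$ whose complement has codimension at least $2$.

A tensor of degree $m$ gives a non-zero section of $S_\lambda\Omega^1_{V^0}$, for some partition $\lambda$ of $m$ with at most $n$ parts. Put $\ell=\lambda_n\le m/n$. Then $S_\lambda\Omega^1_{V^0}=S_\nu\Omega^1_{V^0}\otimes K_{V^0}^\ell$, where $\nu$ has $r\le n-1$ non-zero parts. Pulling back, and extending in codimension $2$, we get a non-zero algebraic section $\tau$ of $S_\nu\Omega^1_U$, homogeneous of weight $\ell c$.

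Let $F$ be the trivial bundle on $U$ with basis $dx_0,\dots,dx_{n+1}$. The Schur complex \cite[\S2.4]{We} of the conormal sequence $0\to\OO_U\to F\to\Omega^1_U\to0$ is a resolution by trivial bundles
\[ 0\to S_{\nu/(1^r)}F\to\dots\to S_{\nu/(1)}F\to S_\nu F\to S_\nu\Omega^1_U\to0. \]
The cone is Cohen--Macaulay of dimension $n+1$. So regular functions on $U$ are restrictions of polynomials, and $H^j(U,\OO_U)=0$ for $1\le j\le n-1$. Since $r\leq n-1$, the section $\tau$ lifts to $S_\nu F$, and we may take the lift homogeneous of weight $\ell c$.

There is therefore a monomial of weight $\ell c$ in the $x_i$ and $dx_i$ which contains exactly $|\nu|$ differentials. If $\ell$ were $0$, we would have $|\nu|=m\geq1$, and this monomial would have positive weight. Hence $\ell\ge1$. Replacing each $dx_i$ by $x_i$ gives a section of $\OO_V(\ell c)$. It is non-zero because $V$, being of general type, is not a coordinate hyperplane.
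\end{proof}

\section{Proof of corollary \ref{relative}}\label{rel}

For a map $f$ as in the corollary, \cite[Theorem 4.1]{BC} states that $f_*$ is an isomorphism as soon as one smooth fibre $X_s$ is simply connected and has $H^q(X_s,\OO_{X_s})=0$ for all $q>0$.

Let $X_s$ be the fibre given by the hypothesis. It is simply connected, by theorem \ref{main} or by theorem \ref{degrees}(i). We saw in the proofs of these theorems that it has no non-zero holomorphic form of positive degree. Hodge symmetry gives $H^q(X_s,\OO_{X_s})=0$ for $q>0$, and the corollary follows. \qed

\end{document}
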